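\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\p{\partial}
\def\la{\lambda}
\def\La{\Lambda}
\def\grad{\operatorname{grad}}
\def\im{\operatorname{Im}}
\def\vol{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title[Critical points of heat kernels and Green functions]{Critical points of heat kernels on flat tori and of Green functions on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the heat kernel of a flat torus of any dimension has, at any time, finitely many critical points, and we bound their number explicitly in terms of the dimension alone. We obtain the corresponding result for the Green function of any real divisor with ample class on any complex abelian variety. In particular, $N$ point vortices with positive circulations on a flat two-dimensional torus have finitely many equilibria up to translation, with a bound depending only on $N$.
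\end{abstract}

\maketitle

\section{Introduction}
Let $L\subset\R^n$ be a lattice. The heat kernel of the flat torus $\R^n/L$ at time $t>0$ is the periodic Gaussian
$$
 p_t(x):=(4\pi t)^{-n/2}\sum_{\la\in L}\exp\left(-|x-\la|^2/4t\right).
$$
Let $A$ be a complex abelian variety of dimension $g$, and let $D=\sum a_jD_j$ be a combination of effective divisors on $A$ with real coefficients. The Green function of $D$ is
$$
 G_D:=-\sum a_j\log\Vert\vartheta_j\Vert^2 ,
$$
where $\vartheta_j$ is a theta function of $D_j$, and the norm is taken in a metric with translation invariant curvature. It is defined outside of the divisor $E:=\sum D_j$.

Both functions are real analytic. A priori their critical sets may thus contain curves, and that of $G_D$ may also accumulate at $E$. On other spaces such curves do occur: on the round sphere the Green function of a pair of antipodal points is critical along the entire equator. The problem we consider is whether on tori the critical sets are always finite, and whether their size stays bounded when the torus, the time and the coefficients vary.

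In real dimension two much more is known. Lin and Wang \cite{lw} proved that the Green function of a point on an elliptic curve has three or five critical points, and Bergweiler and Eremenko \cite{be} gave another proof by anti-holomorphic dynamics. Long, Wei and Zou \cite{lwz} showed that $p_t$ has four critical points on a rectangular torus and six on the hexagonal one, and general two-dimensional tori were recently treated by Chen, Long and Zhang \cite{clz}.

The closest results in higher dimension come from diophantine geometry. When the class of $D$ is ample, the critical points of $G_D$ are the points at which a certain algebraic subvariety of the universal vector extension of $A$ meets the maximal compact subgroup. Corvaja, Masser and Zannier \cite{cmz} proved finiteness of such intersections when $A$ is an elliptic curve. Jones and Schmidt \cite{js} obtained a statement of Manin--Mumford type, with effective bounds coming from Khovanskii's theory, when $A$ is a product of elliptic curves. The abelian variety attached to a general flat torus is however simple, and to our knowledge for $n\ge3$ it was not known even that the critical points of $p_t$ are always isolated.

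\smallskip
In this paper we solve the finiteness problem in all dimensions, with no genericity assumption. We show (theorem \ref{heat}) that for every $L$ and every $t$ the number of critical points of $p_t$, degenerate or not, is at most
$$
 2^{n(n-1)/2}(7n)^{2n}.
$$
We also show (theorem \ref{green}) that for every $A$ and every $D$ with ample class the number of critical points of $G_D$ is at most
$$
 2^{g(2g-1)}(14g)^{4g}\,h^0(A,\OO(E))^2 .
$$
As a special case (theorem \ref{vortex}) we get the doubly periodic version, for positive vortices, of Smale's sixth problem \cite{sm}; see \cite{hm} for four vortices in the plane. We do not determine the sharp bounds. We show that the first one cannot be lowered below $n!$, and that from dimension four on $p_t$ can have local maxima away from the origin.

The proof rests on the fact that the second logarithmic derivatives of a theta function are rational functions on the abelian variety. Given a curve of critical points, we restrict to its Zariski closure the closed rational one-forms given by the rows of the Hessian matrix. An argument of Ax \cite{ax} shows that few of these restrictions are linearly independent, while their periods show that many are. Once the critical points are known to be isolated, we count them by Khovanskii's method \cite{kh}. We carry it out directly on the abelian variety, and this makes the result independent of the moduli.

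\section{Notations}
We refer to \cite{bl} for the standard facts on theta functions used below. Write $A=V/\La$, with $V$ a complex vector space. Each effective divisor $D_j$ on $A$ is the zero divisor of a {\it canonical theta function} $\vartheta_j$ on $V$, which satisfies
\begin{equation}\label{factor}
 \vartheta_j(z+\la)=\chi_j(\la)\exp\left(\pi H_j(z,\la)+\frac\pi2H_j(\la,\la)\right)\vartheta_j(z)\qquad\forall\la\in\La.
\end{equation}
Here $|\chi_j(\la)|=1$, and $H_j$ is a positive semidefinite hermitian form, linear in the first argument, with $\im H_j$ integral on $\La$. The function
$$
 \Vert\vartheta_j\Vert^2(z):=|\vartheta_j(z)|^2\exp(-\pi H_j(z,z))
$$
is $\La$-periodic. For $D=\sum a_jD_j$, with $a_j\in\R$, we set
$$
 H:=\sum a_jH_j,\qquad E:=\sum D_j,
$$
and denote by $V^\circ\subset V$ the preimage of $A\setminus E$. We think of the elements of $H^0(A,\OO(kE))$ as rational functions on $A$.

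We call $H$ {\it admissible} if its restriction to the tangent space of every non-zero abelian subvariety of $A$ is nondegenerate. Any definite form is admissible, and the class of $D$ is ample exactly when $H$ is positive definite. If $H$ is admissible, the kernels of the $H_j$ have zero intersection, so that $E$ is ample.

\smallskip
A {\it potential} of $D$ is a multivalued function
$$
 \Phi=\sum a_j\log\vartheta_j+q,
$$
where $q$ is any complex polynomial of degree at most two on $V$. Its differential is a single-valued holomorphic map
$$
 \zeta:V^\circ\to V^*,\qquad \zeta(z)(v):=\p_v\Phi(z).
$$
Let $S$ be the Hessian of $q$, a symmetric bilinear form. From (\ref{factor}) we get
\begin{equation}\label{quasi}
 \zeta(z+\la)=\zeta(z)+\eta(\la),\qquad{\rm where}\quad \eta(\la)(v):=\pi H(v,\la)+S(v,\la).
\end{equation}
The homomorphism $\eta:\La\to V^*$ thus satisfies the {\it Legendre relation}
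\begin{equation}\label{legendre}
 \eta(\la)(\mu)-\eta(\mu)(\la)=2\pi i\im H(\mu,\la)\qquad\forall\la,\mu\in\La.
\end{equation}
By (\ref{quasi}) the second derivatives of $\Phi$ are periodic. Since their poles have order at most two, we have
\begin{equation}\label{second}
 \p_u\p_v\Phi\in H^0(A,\OO(2E))\qquad\forall u,v\in V.
\end{equation}
Hence
$$
 \omega_v:=d(\p_v\Phi)
$$
is a closed rational one-form on $A$, regular outside of $E$, and depending linearly on $v$. Its integral over a loop in $A\setminus E$ whose class in $H_1(A,\Z)=\La$ is $\la$ equals $\eta(\la)(v)$.

\section{The complex critical points are isolated}
We first bound from above the number of independent closed forms that can vanish on a Zariski dense curve. The argument is the one used by Ax in \cite{ax}.

\begin{prop}\label{few}
Let $\gamma$ be a non-constant holomorphic map from a disk to $A$, and let $Y$ be the Zariski closure of its image. Let $\Omega$ be a complex vector space of closed rational one-forms on $Y$, all of which pull back to zero under $\gamma$. Then
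$$
 \dim_\C\Omega\le\dim Y-1 .
$$
\end{prop}
\begin{proof}
By the identity theorem $Y$ is irreducible, and the preimage under $\gamma$ of any proper closed subvariety of $Y$ is discrete. Thus rational functions and forms on $Y$ can be pulled back by $\gamma$, and a rational function whose pullback is constant is itself constant.

Let $\omega_1,\dots,\omega_r\in\Omega$ be a maximal set of forms linearly independent over the function field $\C(Y)$. For $s$ outside of a discrete set, $\gamma(s)$ is a smooth point of $Y$ at which these forms are regular and linearly independent, and $\gamma'(s)\ne0$. Since they all vanish on $\gamma'(s)$, we get $r\le\dim Y-1$.

Any $\omega\in\Omega$ can be written as $\omega=\sum f_i\omega_i$ with $f_i\in\C(Y)$. All the forms involved are closed, so that $\sum df_i\wedge\omega_i=0$. Multiplying this by the wedge product of the $\omega_j$ with $j\ne i$ gives
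$$
 df_i\wedge\omega_1\wedge\dots\wedge\omega_r=0 .
$$
Therefore $df_i$ is a combination of $\omega_1,\dots,\omega_r$ with coefficients in $\C(Y)$. It follows that $\gamma^*df_i=0$, and $f_i$ is constant. Hence $\omega_1,\dots,\omega_r$ span $\Omega$ over $\C$.
\end{proof}

For the forms $\omega_v$ the Legendre relation gives the opposite inequality.

\begin{prop}\label{many}
Suppose $H$ is admissible, and let $Y\subset A$ be an irreducible subvariety of positive dimension, not contained in $E$. Then the restrictions to $Y$ of the forms $\omega_v$, for $v\in V$, form a complex vector space of dimension at least $\dim Y$.
\end{prop}
\begin{proof}
Let $B=W/\La_B$ be the abelian subvariety generated by $Y-Y$, and put $b:=\dim B\ge\dim Y$. Let $Y^\circ$ be the smooth locus of $Y\setminus E$, and let $\widetilde Y\supset Y^\circ$ be a resolution of $Y$. The map $H_1(Y^\circ,\Z)\to H_1(\widetilde Y,\Z)$ is onto, and the Albanese variety of $\widetilde Y$ maps onto $B$. Thus the image of $H_1(Y^\circ,\Z)$ in $\La$ is a subgroup of finite index of $\La_B$.

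Denote by $U\subset V^*$ the complex span of $\eta(\La_B)$. If $\omega_v$ restricts to zero on $Y^\circ$, then all its periods on $Y^\circ$ vanish, and so $v$ is annihilated by $U$. The space of restrictions therefore has dimension at least $\dim U$.

To estimate $\dim U$, consider the complex linear map
$$
 \La_B\otimes_\Z\C\to W\oplus U,\qquad \la\otimes1\mapsto(\la,\eta(\la)).
$$
By (\ref{legendre}), the alternating form $((v,\ell),(v',\ell'))\mapsto\ell(v')-\ell'(v)$ pulls back under this map to a non-zero multiple of the complexification of $\im H|_{\La_B}$. The latter is nondegenerate, since $H|_W$ is. Hence the map is injective, and $2b\le b+\dim U$. We conclude that $\dim U\ge b\ge\dim Y$.
\end{proof}

\begin{thm}\label{isolated}
If $H$ is admissible, then for any potential $\Phi$ of $D$ all fibers of $\zeta=d\Phi:V^\circ\to V^*$ are discrete.
\end{thm}
\begin{proof}
A fiber is a complex analytic set. If it is not discrete, it contains the image of a non-constant holomorphic map from a disk. Let $\gamma$ be the projection of this map to $A$, and let $Y$ be the Zariski closure of its image; it is not contained in $E$. Each $\p_v\Phi$ is constant on the disk, so that $\gamma^*\omega_v=0$ for all $v\in V$. By proposition \ref{few} the restrictions of the $\omega_v$ to $Y$ form a space of dimension less than $\dim Y$, which contradicts proposition \ref{many}.
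\end{proof}

\begin{rem}
Riemann's theta function differs from a canonical one by the exponential of a quadratic form. Theorem \ref{isolated} thus implies that for every period matrix $\tau$ and every $c\ne0$ the hypersurface $\{\theta(\tau,z)=c\}\subset\C^g$ has only isolated singularities. For $c=0$ this of course fails, for example for Jacobians of curves of genus at least five.
\end{rem}

\section{Counting the real critical points}
We now bound the number of critical points lying on a real subtorus. In this section $M$ is an open subset of the product of a real torus and a real vector space, with $\dim M=m+1\ge2$, and derivatives are taken in fixed linear coordinates. For a smooth map $F=(F_0,\dots,F_m):M\to\R^{m+1}$ we denote by $J(F)$ its Jacobian determinant. We call a solution of $F=c$ {\it nondegenerate} if $J(F)$ does not vanish there, and we let $\nu(F)$ be the supremum over $c\in\R^{m+1}$ of the number of nondegenerate solutions.

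The following is Khovanskii's version of Rolle's theorem, cf.\ \cite{kh}.

\begin{prop}\label{rolle}
If $F_0$ is proper, then
$$
 \nu(F_0,\dots,F_{m-1},F_m)\le\nu(F_0,\dots,F_{m-1},J(F)).
$$
\end{prop}
\begin{proof}
Suppose that $F=c$ has at least $k$ nondegenerate solutions. This remains true for all nearby values, so by Sard's theorem we may assume that $c$ is a regular value of $F$, and that $c':=(c_0,\dots,c_{m-1})$ is a regular value of $F':=(F_0,\dots,F_{m-1})$. As $F_0$ is proper, the curve $K:=\{F'=c'\}$ is a finite union of circles. The derivation $u\mapsto J(F',u)$ is a vector field tangent to $K$ and without zeros on it.

The zeros of $F_m-c_m$ on $K$ are simple, and they cut the circles that contain them into at least $k$ arcs. At the two ends of such an arc the derivative $J(F)=J(F',F_m)$ has opposite signs. Hence $J(F)$ takes every sufficiently small value $\varepsilon$ in the interior of each arc. If we choose $\varepsilon$ to be a regular value of $J(F)|_K$, the resulting solutions of $(F',J(F))=(c',\varepsilon)$ are nondegenerate.
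\end{proof}

\begin{thm}\label{count}
Let $A=\C^n/\La$ be an abelian variety such that $\La\cap\R^n$ is a lattice in $\R^n$, and let $T\subset A$ be the image of $\R^n$. Let $\Phi$ be a potential of a real divisor $D$ with $H$ admissible, and put $X:=T\setminus E$. Suppose that

{\rm (a)} $G:X\to\R$ is a smooth function with $\p_iG=\p_i\Phi$ on $\R^n\cap V^\circ$ for $i=1,\dots,n$;

{\rm (b)} some $\rho\in H^0(A,\OO(2E))$ restricts to a proper function $X\to[0,\infty)$.

\noindent Then for any $c\in\R^n$ the number of solutions of $\grad G=c$ on $X$ is at most
$$
 2^{n(n-1)/2}(7n)^{2n}\,h^0(A,\OO(E)).
$$
\end{thm}
\begin{proof}
Put $\xi:=\grad G-c$, and take any $s$ distinct zeros of $\xi$. By theorem \ref{isolated} they are isolated zeros, and thus strict local minima of $Q:=|\xi|^2/2$. Surround them by disjoint small closed balls, with $Q>0$ on the boundaries. For small $b\in\R^n$ the function $Q-b\cdot x$ attains its minimum over each ball at an interior point. Choosing $b$ to be a regular value of $\grad Q$, we get $s$ nondegenerate solutions of $\grad Q=b$.

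On $M:=X\times\R^n\times\R$, with coordinates $(x,y,w)$, consider the $2n+1$ functions
$$
 F_0:=\rho(x)+|y|^2+w^2,\qquad F_i:=\sum_{j=1}^ny_j\,\p_i\p_jG(x),\qquad F_{n+i}:=y_i-\xi_i(x),
$$
where $i=1,\dots,n$. The function $F_0$ is proper by (b). For large $R$, each of our solutions $x$ of $\grad Q=b$ gives two solutions $(x,\xi(x),\pm w)$ of $F=(R,b,0)$, with $w\ne0$. They are nondegenerate: $w$ appears only in $F_0$, while eliminating $y$ by means of the last $n$ equations turns $(F_1,\dots,F_n)$ into $\grad Q$. Thus
\begin{equation}\label{lower}
 2s\le\nu(F).
\end{equation}

Let us say that a function on $M$ has {\it degree at most $k$} if it is the restriction of a polynomial of degree at most $k$ in $(y,w)$ with coefficients in $H^0(A,\OO(kE))$. Such bounds add up under multiplication, and increase by at most one under a partial derivative. By (\ref{second}), (a) and (b), the functions $F_0,\dots,F_n$ have degree at most $2$. The functions $F_{n+1},\dots,F_{2n}$ need not have finite degree, but all their first derivatives have degree at most $2$. Adding up the bounds for the rows of the Jacobian matrix, we see that $J(F)$ has degree at most
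$$
 e_1:=3(n+1)+2n=5n+3 .
$$

We now replace $F_{2n},F_{2n-1},\dots,F_{n+1}$, one at a time, by the Jacobian determinant of the current system. Since $\nu$ does not depend on the order of the functions, by proposition \ref{rolle} it does not decrease. Suppose that before the $k$-th replacement the bounds for the rows add up to $e_k$. Then the new function has degree at most $e_k$, and a row with bound $2$ is replaced by a row with bound $e_k+1$. Thus $e_{k+1}=2e_k-1$, and $e_k\le2^{k-1}(5n+3)$. After $n$ steps we obtain a system $\widetilde F$ with $\nu(F)\le\nu(\widetilde F)$, consisting of $n+1$ functions of degree at most $2$ and of $n$ functions of degrees at most $e_1,\dots,e_n$.

A function of degree at most $k$ comes from a section of ${\mathcal L}^k$, where ${\mathcal L}:=\OO(E)\boxtimes\OO(1)$ on $A\times\PP^{n+1}$. The real linear coordinates on $M$ are restrictions of complex linear coordinates, so the real and the complex Jacobians agree. The nondegenerate solutions of $\widetilde F=\widetilde c$, for any $\widetilde c$, are therefore points of transverse intersection of $2n+1$ divisors on $A\times\PP^{n+1}$. Such points survive when the divisors are moved by general elements of the transitive group $A\times{\rm PGL}_{n+2}$ close to the identity, and the moved divisors intersect properly. Hence
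$$
 \nu(\widetilde F)\le2^{n+1}e_1\cdots e_n\,({\mathcal L}^{2n+1}).
$$
By Riemann--Roch on $A$ we have
$$
 ({\mathcal L}^{2n+1})=\binom{2n+1}{n}\,n!\,h^0(A,\OO(E))\le(2n+1)^n\,h^0(A,\OO(E)).
$$
Together with (\ref{lower}) this gives
$$
 s\le2^{n(n-1)/2}\bigl(2(5n+3)(2n+1)\bigr)^n\,h^0(A,\OO(E)),
$$
and it remains to note that $2(5n+3)(2n+1)\le48n^2$.
\end{proof}

\section{Heat kernels on flat tori}
By Poisson summation
\begin{equation}\label{poisson}
 \vol(\R^n/L)\,p_t(x)=\sum_{v\in L^*}\exp\left(-4\pi^2t|v|^2+2\pi i\,v\cdot x\right),
\end{equation}
where $L^*$ is the dual lattice. This exhibits the heat kernel as a theta function, to which the previous section applies.

\begin{thm}\label{heat}
For any lattice $L\subset\R^n$ and any $t>0$, the map $\grad\log p_t:\R^n/L\to\R^n$ takes each value at most
$$
 2^{n(n-1)/2}(7n)^{2n}
$$
times. In particular this bounds the number of critical points of $p_t$.
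\end{thm}
\begin{proof}
Choose linear coordinates in which $L=\Z^n$; this changes the gradient by a constant invertible matrix. The right-hand side of (\ref{poisson}) becomes Riemann's theta function $\theta(\tau,x)$, where $\tau$ is $4\pi it$ times the Gram matrix of the dual basis of $L^*$. Let $A:=\C^n/(\Z^n+\tau\Z^n)$, and let $D=E$ be its theta divisor, so that $H$ is positive definite and $h^0(A,\OO(E))=1$. Then $\Phi:=\log\theta(\tau,\cdot)$ is a potential of $D$.

Since $p_t>0$, the real torus $T=\R^n/\Z^n$ does not meet $E$. Thus $X=T$ is compact, and we can apply theorem \ref{count} with $G=\log p_t$ and $\rho=0$.
\end{proof}

In high dimension the critical set is indeed large, and it may contain several local maxima. Below $A_n$ is the root lattice, and we use the description of its dual $A_n^*$ given in \cite[Chapters 4 and 21]{cs}.

\begin{prop}\label{examples}
If $n\ge2$, $L=A_n^*$, and $t$ is small, then $p_t$ has at least $n!$ local minima on $\R^n/L$. If $n\ge4$, $L=A_n$, and $t$ is large, then $p_t$ has a local maximum different from the origin.
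\end{prop}
\begin{proof}
The Voronoi cell of $A_n^*$ is a permutohedron. Its $(n+1)!$ vertices have the same length, and each of them belongs to exactly $n+1$ cells. Hence the distance $d(x)$ to the lattice attains its maximum at exactly $n!$ points of the torus. As $t\to0$, the function $-4t\log p_t$ converges uniformly to $d^2$. For small $t$ it thus has a local maximum near each of these points, which proves the first statement.

For $L=A_n$ the shortest non-zero vectors of $L^*$ are $\pm v_0,\dots,\pm v_n$, where $\sum v_i=0$, and $v_1,\dots,v_n$ is a basis of $L^*$. By (\ref{poisson}), as $t\to\infty$ the function
$$
 \frac12\exp(4\pi^2t|v_0|^2)\bigl(\vol(\R^n/L)\,p_t-1\bigr)
$$
converges uniformly to $f(x):=\sum_{i=0}^n\cos(2\pi v_i\cdot x)$. Choose $x_0$ with $v_i\cdot x_0=1/(n+1)$ for $i\ge1$. Then $x_0\notin L$, and $v_0\cdot x_0\equiv1/(n+1)$ modulo $\Z$. The gradient of $f$ at $x_0$ is a multiple of $\sum v_i=0$, while the Hessian is
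$$
 -4\pi^2\cos\left(\frac{2\pi}{n+1}\right)\sum_{i=0}^nv_i\,{}^tv_i .
$$
For $n\ge4$ this is negative definite. Hence $x_0$ is a strict local maximum of $f$, and for large $t$ there is a local maximum of $p_t$ near it.
\end{proof}

\begin{rem}
That a periodic Gaussian in high dimension can have local maxima off the lattice was observed in \cite{drs}. The point $x_0$ above is a twisted state of a ring of $n+1$ Kuramoto oscillators, cf.\ \cite{wsg}.
\end{rem}

\begin{que}
Is the maximal number of critical points of $p_t$ in dimension $n$ of order $n^{O(n)}$? Can $p_t$ have more than one local maximum on a three-dimensional torus?
\end{que}

\section{Green functions and vortex equilibria}
To treat $G_D$ we regard $z$ and $\bar z$ as independent variables. Write $A=\C^g/\La$, and let $\overline A:=\C^g/\overline\La$ be the conjugate abelian variety. The conjugate divisor $\overline D_j\subset\overline A$ has the canonical theta function $\vartheta_j^*(u):=\overline{\vartheta_j(\bar u)}$, and the hermitian form of $\overline D:=\sum a_j\overline D_j$ is $H^*(u,u'):=\overline{H(\bar u,\bar u')}$.

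\begin{thm}\label{green}
Let $D=\sum a_jD_j$ be a real divisor on a $g$-dimensional abelian variety $A$. Suppose that $H$ is definite, or more generally that $H\oplus H^*$ is admissible on $A\times\overline A$. Then $G_D$ has at most
$$
 2^{g(2g-1)}(14g)^{4g}\,h^0(A,\OO(E))^2
$$
critical points on $A\setminus E$.
\end{thm}
\begin{proof}
On $A':=A\times\overline A$ consider the real divisor $D':=D\times\overline A+A\times\overline D$. Its hermitian form is $H\oplus H^*$, which is definite when $H$ is. The corresponding effective divisor is $E':=E\times\overline A+A\times\overline E$, and
$$
 h^0(A',\OO(E'))=h^0(A,\OO(E))^2 .
$$
Choose complex linear coordinates on $\C^{2g}$ in which the real subspace $\{(z,\bar z)\}$ is $\R^{2g}$. Its image $T\subset A'$ is a copy of $A$, and $X=T\setminus E'$ is identified with $A\setminus E$.

Since $H(z,\bar u)$ is complex bilinear in $(z,u)$, the function
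$$
 \Phi(z,u):=\sum a_j\left(\log\vartheta_j(z)+\log\vartheta_j^*(u)\right)-\pi H(z,\bar u)
$$
is a potential of $D'$. For $u=\bar z$ it is locally equal to $-G_D$ up to a constant, so that condition (a) of theorem \ref{count} holds for $G=-G_D$.

For condition (b), let $f_1,\dots,f_r$ be a basis of $H^0(A,\OO(2E))$, and put
$$
 \rho(z,u):=\sum f_k(z)\overline{f_k(\bar u)}\in H^0(A',\OO(2E')).
$$
On $X$ this is $\sum|f_k|^2$. As $E$ is ample, the linear system $|2E|$ has no base points. Hence $\sum|f_k|^2$ tends to infinity at every point of $E$, and is proper. We conclude by theorem \ref{count} with $n=2g$.
\end{proof}

\begin{rem}
Nothing is assumed about the singularities of the $D_j$, and the bound does not involve the coefficients $a_j$. For a principal polarization it depends only on $g$. Some hypothesis on $H$ is needed: if $D$ is pulled back from a quotient of $A$ of smaller dimension, the critical set of $G_D$ is a union of fibers of the quotient map.
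\end{rem}

Finally let $C$ be a flat two-dimensional torus, viewed as an elliptic curve, and let $G$ be the Green function of its origin. The motion of $N\ge2$ point vortices $z_1,\dots,z_N\in C$ with non-zero circulations $\Gamma_1,\dots,\Gamma_N$ is governed, up to a constant factor, by the Hamiltonian
$$
 {\mathcal E}(z_1,\dots,z_N):=\sum_{i<j}\Gamma_i\Gamma_j\,G(z_i-z_j),
$$
cf.\ \cite{on}. An {\it equilibrium} is a critical point of ${\mathcal E}$ at which the $z_i$ are distinct. Here the relevant abelian variety is a product of elliptic curves, so that the following result is close to the theorem of Jones and Schmidt \cite{js}. Its qualitative part should also be deducible from their work, although we have not seen it stated.

\begin{thm}\label{vortex}
Suppose that the circulations all have the same sign, or that they are algebraically independent over $\Q$. Then on every flat torus $C$ the number of equilibria, up to translation, is at most
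$$
 2^{2N^2}(6N)^{6N}.
$$
\end{thm}
\begin{proof}
Translating, we set $z_N=0$. Then ${\mathcal E}$ is the Green function on $A:=C^{N-1}$ of the real divisor
$$
 D:=\sum_{i<j}\Gamma_i\Gamma_j\,\{z_i=z_j\},
$$
for which $H(z,z)$ is a positive multiple of $\sum_{i<j}\Gamma_i\Gamma_j|z_i-z_j|^2$. If the circulations have the same sign, this form is positive definite.

In the second case, let $B$ be a non-zero abelian subvariety of $A\times\overline A$. The determinant of $\im(H\oplus H^*)$ on the lattice of $B$ is a polynomial in $\Gamma_1,\dots,\Gamma_N$ with integer coefficients. This polynomial is not zero, as at $(1,\dots,1)$ the form is definite. Thus it does not vanish at our circulations, and $H\oplus H^*$ is admissible.

In both cases theorem \ref{green} applies, with $g=N-1$. The number $h^0(A,\OO(E))$ is the determinant of the form $\sum_{i<j}|z_i-z_j|^2$ in the variables $z_1,\dots,z_{N-1}$. Its eigenvalues are $N$, with multiplicity $N-2$, and $1$, so that $h^0(A,\OO(E))=N^{N-2}$. The number of equilibria is therefore at most $2^{2N^2}(14N)^{4N}N^{2N}$, and the statement follows from $14^4<6^6$.
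\end{proof}

\begin{rem}
For equal circulations every ordering of a subgroup of $C$ of order $N$ is an equilibrium, because $G$ is even. Hence no bound in theorem \ref{vortex} can be smaller than $(N-1)!$. Our argument says nothing about relative equilibria in the plane: there the equations are algebraic, and there are no periods to which proposition \ref{many} could be applied.
\end{rem}

\end{document}
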